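\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mydef}{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Dual automorphism-invariant modules over arbitrary rings]{Dual Automorphism-invariant Modules over Arbitrary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{supplemented modules, lifting modules, pseudo-projective modules, quasi-projective modules, exchange property, semilocal ring.}
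\subjclass[2020]{16D40, 16D70, 16E50, 16L30}

\begin{abstract}
Singh and Srivastava proved that dual automorphism-invariant lifting modules over a right perfect ring are quasi-projective. We remove the hypothesis on the ring and weaken the hypothesis on the module. Over any ring, a supplemented module is dual automorphism-invariant if and only if it is pseudo-projective. Such a module is quasi-projective exactly when it is lifting, and this is automatic if its endomorphism ring has no factor ring with two elements. We obtain a decomposition theorem for these modules and deduce that they are clean and have the full exchange property. These results do not require projective covers. We also characterize semilocal rings in these terms and settle a problem of Singh and Srivastava on direct sums.
\end{abstract}

\maketitle

\noindent Throughout, $R$ is a ring with identity and modules are unital right $R$-modules. We write $K\subset_s M$ when $K$ is a small submodule of $M$, $\pi_K$ for the natural map $M\to M/K$, and $J(M)$ for the radical. A homomorphism $f:M\to M/K$ is said to {\it lift} if $f=\pi_K\varphi$ for some $\varphi\in\End(M)$. Thus $M$ is {\it quasi-projective} if all homomorphisms from $M$ to its factor modules lift, and {\it pseudo-projective} if all the surjective ones do.

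Let $M=A+B$. Then $B$ is a {\it supplement} of $A$ if $A\cap B\subset_s B$, and a {\it weak supplement} of $A$ if $A\cap B\subset_s M$. The module $M$ is ({\it weakly}) {\it supplemented} if each submodule has a (weak) supplement. It is {\it lifting} if for each submodule $A$ there is a decomposition $M=A_1\oplus B$ with $A_1\subseteq A$ and $A\cap B\subset_s B$. Lifting modules, artinian modules, modules over right perfect rings and finitely generated modules over semiperfect rings are supplemented. So are factor modules and finite direct sums of supplemented modules. These facts, and the elementary properties of small submodules, may be found in \cite{CLVW}, \cite{MM} and \cite{Wis}.

Singh and Srivastava \cite{SS} introduced the following notion.

\begin{mydef}
A module $M$ is dual automorphism-invariant if, for every $K\subset_s M$, each epimorphism $M\to M/K$ with small kernel lifts.
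\end{mydef}

\noindent Their definition uses epimorphisms $M/K_1\to M/K_2$ with small kernel, where $K_1,K_2\subset_s M$. Composing with $\pi_{K_1}$ shows that the two forms agree. Pseudo-projective modules clearly have this property. The main theorem of \cite{SS}, its Theorem 30, says that over a right perfect ring every lifting module with this property is quasi-projective.

On the injective side, the theory has since been developed over all rings. Automorphism-invariant modules are pseudo-injective, by Er, Singh and Srivastava \cite{ESS}, and have the full exchange property, by Guil Asensio and Srivastava \cite{GS}. The dual results have needed restrictions. Guil Asensio, Keskin T\"ut\"unc\"u, Kalebo\u gaz and Srivastava \cite{GKKS} proved that a dual automorphism-invariant module is pseudo-projective if the ring is right perfect, or if the ring is semiperfect and the module is finitely generated. Kuratomi \cite{Kur} extended this to small epimorphic images of projective lifting modules over semiperfect rings. Decomposition theorems, exchange properties and criteria for quasi-projectivity in such settings appear in \cite{AQT}, \cite{GKS}, \cite{GQS} and \cite{Kur}. For pseudo-projective lifting modules, compare \cite{GV}.

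In the perfect and semiperfect settings just described, the module is supplemented and has a projective cover. We show in Theorems \ref{main} and \ref{exchange} that being supplemented is enough, whatever the ring. A supplemented module need not have a projective cover, or even a maximal submodule: consider the field of $p$-adic numbers over the $p$-adic integers. On the other hand, a projective cover alone is not enough, as Example \ref{cover} shows.

We denote by $\nabla$ the ideal of $\End(M)$ consisting of the endomorphisms with small image. We start with a simple observation.

\begin{lemma}\label{small}
Let $M$ be dual automorphism-invariant and let $K\subset_s M$. Then every homomorphism $f:M\to M/K$ with small image lifts. Moreover, $\nabla\subseteq J(\End(M))$.
\end{lemma}

\begin{proof}
Since $(\pi_K-f)(M)+f(M)=M/K$, the map $\pi_K-f$ is onto. Its kernel lies in $\pi_K^{-1}(f(M))\subset_s M$. Hence $\pi_K-f$ lifts, and so does $f$.

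Taking $K=0$, we see that $1-j$ is an epimorphism with small kernel for every $j\in\nabla$. By \cite[Lemma 1]{SS}, such an endomorphism of a dual automorphism-invariant module is an automorphism.
\end{proof}

\section{Regular rings and dual automorphism-invariant modules}

\noindent In this section we set up a substitute for the endomorphism ring of a projective cover. We use the dual of the spectral category construction, studied by Facchini and Herbera \cite[Section 6]{FH}. For modules $M$ and $N$, put
\[Q(M,N)=\varinjlim_{K\subset_s N}\Hom(M,N/K).\]
For $f:M\to N/K$, let $[f]$ be its class and let $I(f)=\pi_K^{-1}(f(M))$. Then $[f]=0$ if and only if $I(f)\subset_s N$.

Suppose also that $g:L\to M/H$ is given, with $H\subset_s M$. Then $f(H)=K'/K$ with $K'\subset_s N$, so $f$ induces a map $f':M/H\to N/K'$, and one sets $[f][g]=[f'g]$. With this composition the modules form an additive category, and $f\mapsto[f]$ is an additive functor from the category of modules to it.

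When $M$ is fixed, we write $S=\End(M)$ and $Q=Q(M,M)$, and we write $\bar s$ for the class of $s\in S$. The ring homomorphism $s\mapsto\bar s$ has kernel $\nabla$, and we denote its image by $\bar S$. Finally, we put
\[\fa=\fa(M)=\text{the largest two-sided ideal of $Q$ contained in $\bar S$.}\]

\begin{lemma}\label{units}
\begin{enumerate}[(i)]
\item Let $K\subset_s N$. The class of $f:M\to N/K$ is invertible if and only if $f$ is an epimorphism with small kernel.
\item Let $M$ be dual automorphism-invariant and let $K\subset_s M$. Then $f:M\to M/K$ lifts if and only if $[f]\in\bar S$. Every unit of $Q$ belongs to $\bar S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f$ is onto with small kernel $H$, then the class of $N\to N/K\cong M/H$ is inverse to $[f]$. Conversely, let $[g]$ be inverse to $[f]$. The equality $[f][g]=1$ gives $I(f)+K'=N$ for some $K'\subset_s N$, so $f$ is onto. The equality $[g][f]=1$ shows that $\pi_H$ factors through $f$ for some $H\subset_s M$, so $\Ker(f)\subseteq H$.

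(ii) If $[f]=\bar s$, then $f-\pi_Ks$ has small image, and hence $f$ lifts by Lemma \ref{small}. The converse is clear. The last assertion follows from (i).
\end{proof}

Suppose that $M=A+B$ and $K=A\cap B\subset_s M$. Then $M/K=A/K\oplus B/K$, and we have a homomorphism
\[\eps_{A,B}:M\to M/K,\qquad a+b\mapsto a+K\quad(a\in A,\ b\in B).\]
Its class $e_{A,B}$ is an idempotent of $Q$.

\begin{lemma}\label{regular}
Let $M$ be weakly supplemented. Let $f:M\to M/H$ with $H\subset_s M$, let $A=I(f)$, and let $B$ be a weak supplement of $A$. Then $[f]Q=e_{A,B}Q$. In particular, $Q$ is von Neumann regular.
\end{lemma}

\begin{proof}
Put $K=A\cap(B+H)=(A\cap B)+H$. Replace $B$ by $B+H$, and $f$ by its composite with $M/H\to M/K$. This changes neither $e_{A,B}$ nor $[f]$, so we may assume that $H=K=A\cap B$. As $f(M)=A/K$, we have $e_{A,B}[f]=[f]$.

Let $C$ be a weak supplement of $\Ker(f)$ and put $L=C\cap\Ker(f)$. Then $f$ induces an isomorphism $\theta:C/L\to A/K$. The map $g=\theta^{-1}\eps_{A,B}:M\to M/L$ satisfies $[f][g]=e_{A,B}$.
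\end{proof}

The next lemma lets us pass from small submodules to arbitrary ones.

\begin{lemma}\label{transfer}
Let $M$ be dual automorphism-invariant, and let $M=A+B$ with $K=A\cap B\subset_s M$. Given $h:M\to M/B$, let $h^*:M\to M/K$ be its composite with the natural isomorphism $M/B\cong A/K$. If $[h^*]\in\bar S$ or $[h^*]-e_{A,B}\in\bar S$, then $h$ lifts.
\end{lemma}

\begin{proof}
Put $\eps=\eps_{A,B}$, and note that $\eps=(\pi_B)^*$. By Lemma \ref{units}, $h^*-n\eps=\pi_K\psi$ for some $n\in\{0,1\}$ and $\psi\in S$. Projecting onto $A/K$ along $B/K$ gives $h^*-n\eps=\eps\psi$. Therefore $h=\pi_B(n+\psi)$.
\end{proof}

Recall that a ring is {\it Boolean} if all its elements are idempotent. We count the zero ring as Boolean.

\begin{proposition}\label{criterion}
Let $M$ be a weakly supplemented dual automorphism-invariant module such that $Q/\fa$ is Boolean. Then
\begin{enumerate}[(i)]
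\item $M$ is pseudo-projective.
\item $J(S)=\nabla$, and $S/J(S)$ is von Neumann regular.
\item If $M$ is lifting, or if $S$ has no factor ring isomorphic to $\mathbb F_2$, then $M$ is quasi-projective.
\end{enumerate}
\end{proposition}

\begin{proof}
Two elements of a Boolean ring which generate the same ideal are equal. Hence, in the situation of Lemma \ref{regular},
\begin{equation}\label{congruence}
[f]-e_{A,B}\in\fa\subseteq\bar S.
\end{equation}

(i) Let $h:M\to M/B$ be an epimorphism and let $A$ be a weak supplement of $B$. Then $I(h^*)=A$, so $h$ lifts by \eqref{congruence} and Lemma \ref{transfer}.

(ii) Let $x\in\bar S$ and put $z=x-x^2\in\fa$. Choose $w\in Q$ with $z=zwz$. Replacing $w$ by $wzw$, we may assume that $w\in\fa$. Then $x=x\bigl(1+(1-x)w(1-x)\bigr)x$, so $\bar S$ is regular. Thus $J(S)\subseteq\nabla$, and Lemma \ref{small} gives equality.

(iii) By Lemma \ref{transfer}, it suffices to show that $\bar S=Q$. Let $M$ be lifting, let $[f]\in Q$, and put $A=I(f)$. Write $M=A_1\oplus B$ with $A_1\subseteq A$ and $A\cap B\subset_s B$. Then $e_{A,B}$ is the class of the projection of $M$ onto $A_1$ along $B$. Hence $[f]\in\bar S$ by \eqref{congruence}.

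If instead $S$ has no factor ring $\mathbb F_2$, then the Boolean ring $\bar S/\fa$ is zero. So $1\in\fa$, and again $\bar S=Q$.
\end{proof}

To apply this proposition, we need ways of finding elements of $\fa$.

\begin{lemma}\label{corner}
Let $M$ be a weakly supplemented dual automorphism-invariant module and let $e\in Q$ be an idempotent.
\begin{enumerate}[(i)]
\item Both $eQ(1-e)$ and $(1-e)Qe$ lie in $\fa$. Hence $e$ is central modulo $\fa$.
\item If $eQe\subseteq\bar S$, then $e\in\fa$.
\item If $eQe\cap\fa=0$, then $e$ is central in $Q$ and $eQe$ is Boolean.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $U=eQ(1-e)$ and $V=(1-e)Qe$. If $z$ lies in $U$ or $V$, then $1+z$ is a unit, so $z\in\bar S$. Thus the additive group $U+V+UV+VU$ lies in $\bar S$. The Peirce decomposition shows that it is a two-sided ideal of $Q$.

(ii) By (i), $eQe+\fa$ is a two-sided ideal of $Q$, and it lies in $\bar S$.

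(iii) Put $T=eQe$. By regularity, each $z\in U$ can be written as $z=zwz$ with $w\in V$. Then $zw\in T\cap\fa=0$, so $z=0$. Similarly $V=0$, and so $e$ is central.

The regular ring $T$ embeds in $Q/\fa$, so its idempotents are central by (i). In such a ring each element is the product of an idempotent and a unit \cite[Corollary 4.2]{Good}. Let $x\in T$, and write $x-x^2=gv$ with $g$ an idempotent and $v$ a unit of $T$. Take any $y\in gT=gQg$ and write $y=hu$ in the same way. Then $hg=h$. The commuting elements $hx$ and $h(1-x)$ have product $hv$, so both are units of $hT=hQh$. Consequently
\[y=\bigl(hxu+(1-h)\bigr)+\bigl(h(1-x)u-(1-h)\bigr)\]
is a sum of two units of $Q$, and $y\in\bar S$. By (ii), $g\in T\cap\fa=0$. Hence $x=x^2$.
\end{proof}

\section{Supplemented dual automorphism-invariant modules}

\noindent We now prove that $Q/\fa$ is Boolean for every supplemented dual automorphism-invariant module. The first step is to lift idempotents. The shrinking of supplements in the proof is adapted from the theory of $\pi$-projective modules \cite[Section 41]{Wis}.

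\begin{lemma}\label{idempotent}
Let $M$ be a supplemented dual automorphism-invariant module, and let $s\in S$ with $\bar s^2=\bar s$. Then there is an idempotent $r\in S$ with $\bar r=\bar s$ and $r(M)\subseteq s(M)$.
\end{lemma}

\begin{proof}
Put $H=(s-s^2)(M)\subset_s M$. Call a pair of submodules $(A,B)$ admissible if
\[A+B=M,\qquad A\subseteq s(M),\qquad B\subseteq(1-s)(M).\]
For such a pair, $(1-s)(A)\subseteq H$ and $s(B)\subseteq H$. Hence $A\cap B\subseteq H$, and $s(a+b)-a\in H$ for all $a\in A$ and $b\in B$. Thus $e_{A,B}=\bar s$. By Lemma \ref{units}, $\eps_{A,B}$ lifts to some $t\in S$, and then
\[t(M)\subseteq A,\qquad(1-t)(M)\subseteq B.\]
Let $C$ be a supplement of $B$. Since $c-t(c)\in B$ for all $c\in C$, we have $t(C)+B=M$ and $t(C)\cap B=t(C\cap B)\subset_s t(C)$. So $A$ contains a supplement of $B$. By symmetry, $B$ contains a supplement of $A$.

Start from the admissible pair $(s(M),(1-s)(M))$. Shrink its first member to a supplement of the second, and then shrink the second to a supplement of the new first member. We obtain an admissible pair $(A,B)$ with $A\cap B$ small in both $A$ and $B$. The sum map from the external direct sum $A\oplus B$ to $M$ therefore has small kernel. With $t$ chosen for this pair, the sum map has the right inverse $m\mapsto(t(m),m-t(m))$, so its kernel is zero. Thus $M=A\oplus B$, and we may take $r=\eps_{A,B}$.
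\end{proof}

The following extension property is the key point. Its proof ends with the device used in \cite[Lemma 25]{SS}.

\begin{lemma}\label{extension}
Let $M$ be a supplemented dual automorphism-invariant module, and let $Y$ be a supplement of a submodule $X$. If $a\in S$ and $\bar a\in\fa$, then there is $b\in S$ with $b|_Y=a|_Y$ and $b(M)=a(Y)$.
\end{lemma}

\begin{proof}
Let $Z$ be a supplement of $Y$ and put $K=Y\cap Z\subset_s Z$. We also have $K\subset_s Y$. Indeed, if $K+Y'=Y$, then $Y'+X=M$, whence $Y=Y'+(X\cap Y)$ and $Y'=Y$.

The element $\bar a\,e_{Y,Z}$ of $\fa$ is represented by the map
\[M\to M/a(K),\qquad y+z\mapsto a(y)+a(K)\quad(y\in Y,\ z\in Z).\]
By Lemma \ref{units}, this map lifts to some $b\in S$. On the external direct sum define
\[d:Y\oplus Z\to M,\qquad d(y,z)=a(y)-b(y+z).\]
The image of $d$ lies in $a(K)$. The submodule $D=\{(k,-k):k\in K\}$ is small in $Y\oplus Z$, and $d(D)=a(K)$. Therefore $D+\Ker(d)=Y\oplus Z$, which forces $d=0$. So $b(y+z)=a(y)$ for all $y\in Y$ and $z\in Z$.
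\end{proof}

By an {\it $\fa$-summand} of $M$ we mean a submodule $p(M)$, where $p\in S$ is an idempotent with $\bar p\in\fa$. The next lemma is modelled on Oshiro's theorem that local summands of quasi-discrete modules are summands (see \cite{Osh} and \cite{MM}).

\begin{lemma}\label{local}
Let $M$ be a supplemented dual automorphism-invariant module. Let $\{X_i\}$ be an independent family of submodules, all of whose finite subsums are $\fa$-summands. Then $X=\bigoplus X_i$ is an $\fa$-summand.
\end{lemma}

\begin{proof}
Let $Y$ be a supplement of $X$ and put $K=X\cap Y$. Let $m\in K$. There is an idempotent $p\in S$ with $\bar p\in\fa$ and $m\in p(M)\subseteq X$. The element $\bar p\,e_{X,Y}$ of $\fa$ is represented by the map
\[M\to M/p(K),\qquad x+y\mapsto p(x)+p(K)\quad(x\in X,\ y\in Y).\]
Lift this map to $a\in S$. Then $\bar a\in\fa$, and both $a(Y)$ and $(1-a)p(M)$ lie in the small submodule $p(K)$. By Lemma \ref{extension}, some $b\in\nabla$ agrees with $a$ on $Y$. Now $j=(1-a)p+b$ belongs to $\nabla$, and
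\[j(m)=m-a(m)+b(m)=m.\]
As $1-j$ is invertible by Lemma \ref{small}, we get $m=0$. Thus $M=X\oplus Y$.

Let $e\in S$ be the projection onto $X$ along $Y$, and let $f:M\to M/H$ with $H\subset_s M$. Write $X_i=p_i(M)$ with $p_i^2=p_i$ and $\bar p_i\in\fa$. Since $[fp_i]\in\fa$, there is $\varphi_i\in S$ with $fp_i=\pi_H\varphi_i$. The endomorphism which agrees with $\varphi_i$ on each $X_i$ and vanishes on $Y$ is a lifting of $fe$. Hence $Q\bar e\subseteq\bar S$, and $\bar e\in\fa$ by Lemma \ref{corner}(ii).
\end{proof}

\begin{proposition}\label{boolean}
Let $M$ be a supplemented dual automorphism-invariant module. There is an idempotent $e\in S$ such that $\bar e$ is central in $Q$, $\fa=\bar eQ$, and $(1-\bar e)Q$ is Boolean. In particular, $Q/\fa$ is Boolean.
\end{proposition}

\begin{proof}
By Zorn's lemma, there is a maximal independent set $\mathcal X$ of nonzero submodules all of whose finite subsums are $\fa$-summands. By Lemma \ref{local}, its sum is $e(M)$ for an idempotent $e\in S$ with $\bar e\in\fa$.

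Suppose that $(1-\bar e)Q(1-\bar e)\cap\fa\neq0$. As $Q$ is regular, this set contains a nonzero idempotent $g$. We have $g=\bar s$ for some $s\in(1-e)S(1-e)$. Lemma \ref{idempotent} gives an idempotent $r\in S$ with $\bar r=g$ and $er=0$. Then $q=r(1-e)$ is an idempotent with $\bar q=g$ and $eq=qe=0$.

Consider a finite subsum $p(M)$ of $\mathcal X$, where $p^2=p$ and $\bar p\in\fa$. Since $ep=p$, the endomorphism $pe$ is an idempotent with image $p(M)$, and it is orthogonal to $q$. Hence $p(M)\oplus q(M)=(pe+q)(M)$ is an $\fa$-summand. So the nonzero submodule $q(M)$ can be adjoined to $\mathcal X$, contrary to maximality.

Thus $(1-\bar e)Q(1-\bar e)\cap\fa=0$. The result follows from Lemma \ref{corner}(iii), applied to $1-\bar e$.
\end{proof}

A ring is {\it semiregular} if it is von Neumann regular modulo its radical and idempotents lift modulo the radical. We can now prove the main theorem.

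\begin{theorem}\label{main}
Let $R$ be any ring and let $M$ be a supplemented $R$-module.
\begin{enumerate}[(i)]
\item $M$ is dual automorphism-invariant if and only if it is pseudo-projective.
\item $M$ is quasi-projective if and only if it is dual automorphism-invariant and lifting.
\item If $\End(M)$ has no factor ring isomorphic to $\mathbb F_2$, then $M$ is dual automorphism-invariant if and only if it is quasi-projective.
\item If $M$ is dual automorphism-invariant, then $\End(M)$ is semiregular with radical $\nabla$. Moreover, $M=L\oplus N$, where $L$ is quasi-projective and lifting, and $\End(N)/J(\End(N))$ is Boolean.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{criterion} and \ref{boolean} give (i), (iii) and the sufficiency in (ii).

For the necessity in (ii), let $M$ be quasi-projective. Then $M$ is dual automorphism-invariant. That it is lifting is classical, and also follows from our lemmas. Let $A$ be a submodule with supplement $B$, and lift $\eps_{A,B}$ to $s\in S$. Then $s(M)\subseteq A$ and $(1-s)(A)\subseteq A\cap B$. For $r$ as in Lemma \ref{idempotent}, we have $r(M)\subseteq A$ and
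\[A\cap(1-r)(M)=(1-r)(A)\subseteq(1-s)(A)+(s-r)(M)\subset_s M.\]
This intersection is then small in the summand $(1-r)(M)$, so $M$ is lifting.

The first assertion of (iv) follows from Proposition \ref{criterion}(ii) and Lemma \ref{idempotent}. Take $e$ as in Proposition \ref{boolean}, and put $L=e(M)$ and $N=(1-e)(M)$. The ring $\End(N)/J(\End(N))\cong(1-\bar e)\bar S$ is Boolean. Given a submodule $B$ of $M$ and a homomorphism $h:L\to M/B$, choose a weak supplement $A$ of $B$. Then $[(he)^*]\in Q\bar e\subseteq\bar S$, so $he$ lifts by Lemma \ref{transfer}. Thus $L$ is $M$-projective, and hence quasi-projective. Being supplemented, it is lifting by (ii).
\end{proof}

In particular, \cite[Theorem 30]{SS} holds without any condition on the ring.

\begin{corollary}
Over any ring, the dual automorphism-invariant lifting modules are exactly the quasi-projective lifting modules. If $2$ is invertible in $R$, or if $R$ is an algebra over a field other than $\mathbb F_2$, then every supplemented dual automorphism-invariant $R$-module is quasi-projective.
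\end{corollary}

\begin{proof}
Lifting modules are supplemented, so the first statement follows from Theorem \ref{main}(ii). In the second, the centre of $R$ admits no ring homomorphism to $\mathbb F_2$. Hence neither does $\End(M)$, and Theorem \ref{main}(iii) applies.
\end{proof}

\section{Further properties of dual automorphism-invariant modules}

\noindent A module $M$ satisfies ($D2$) if a submodule $A$ is a summand whenever $M/A$ is isomorphic to a summand of $M$. A lifting module with ($D2$) is {\it discrete}. Singh and Srivastava asked whether dual automorphism-invariant modules satisfy ($D2$), and proved the weaker condition ($D3$) for supplemented ones \cite[Proposition 14]{SS}.

The answer is negative in general. The group $\mathbb Z\oplus\mathbb Z/2\mathbb Z$ has zero radical, so it is dual automorphism-invariant, but $2\mathbb Z\oplus\mathbb Z/2\mathbb Z$ is not a summand of it. For supplemented modules the answer is positive.

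\begin{corollary}\label{d2}
Every supplemented dual automorphism-invariant module $M$ satisfies $(D2)$.
\end{corollary}

\begin{proof}
If $M/A$ is isomorphic to a summand of $M$, there is a split epimorphism $h:M\to M/A$. By Theorem \ref{main}, $h=\pi_A\varphi$ for some $\varphi\in S$. Hence $\pi_A$ splits.
\end{proof}

A module is {\it clean} if each of its endomorphisms is the sum of an idempotent and an automorphism. A family of endomorphisms is {\it summable} if each element of the module is killed by all but finitely many of them. We use two results of Zimmermann-Huisgen and Zimmermann \cite{ZZ}. First, a direct sum of indecomposable modules which has the finite exchange property has the full exchange property. Second, a module with endomorphism ring $T$ has the full exchange property if and only if, for each summable family $(x_i)$ in $T$ with sum $1$, there are orthogonal idempotents $f_i\in Tx_i$ with sum $1$. The recursion below follows the method used by Nielsen \cite{Nie} for square-free modules.

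\begin{theorem}\label{exchange}
Every supplemented dual automorphism-invariant module is clean and has the full exchange property.
\end{theorem}

\begin{proof}
Write $M=L\oplus N$ as in Theorem \ref{main}. Both properties pass to finite direct sums (see \cite{HN} and \cite{MM}), so we may treat $L$ and $N$ separately. Both are supplemented, and both are dual automorphism-invariant, since this property passes to summands \cite[Proposition 11]{SS}. Their endomorphism rings are therefore semiregular.

The module $L$ is discrete by Corollary \ref{d2}. Hence it is clean \cite{CKLNZ}, and it is a direct sum of indecomposable modules \cite[Theorem 4.15]{MM}. A module with semiregular endomorphism ring has the finite exchange property \cite{War}. So $L$ has the full exchange property.

Put $T=\End(N)$ and $J=J(T)$, and let $\equiv$ denote congruence modulo $J$. The ring $T/J$ is Boolean, hence commutative, and each $x\in T$ is congruent to an idempotent $g$. Then $x-(1-g)\equiv1$, so $N$ is clean. Also $(1-g+gxg)^{-1}gx$ is an idempotent of $Tx$ which is congruent to $x$.

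We claim that the sum $j$ of a summable family $(j_i)$ in $J$ lies in $J$. Choose an idempotent $g\equiv j$ and let $n\in g(N)$. For a suitable finite set $F$, the element $g-j+\sum_{i\in F}j_i$ of $J$ fixes $n$. So $n=0$. Thus $g=0$, which proves the claim.

Now let $(x_i)$ be a summable family with sum $1$, and well-order its index set. Recursively choose idempotents $e_i\in Tx_i$ with
\[e_i\equiv(1-u_i)x_i,\qquad\text{where }u_i=\sum_{k<i}e_k.\]
These sums exist because $e_k\in Tx_k$. We show by induction on $i$ that $e_ie_k\equiv0$ for $k<i$. The inductive hypothesis and the claim give
\[u_ie_k-e_k=\sum_{l<i,\ l\neq k}e_le_k\equiv0,\]
and so $e_ie_k\equiv x_i(1-u_i)e_k\equiv0$.

Put $u=\sum_ie_i$. The claim gives first $(1-u)e_k\equiv0$ for all $k$, and then $(1-u)u_i\equiv0$ for all $i$. Since $x_i\equiv e_i+u_ix_i$, we get $(1-u)x_i\equiv0$. Summing over $i$ gives $1-u\in J$, so $u$ is a unit.

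Define $\Phi:N\to\bigoplus_ie_i(N)$ by $\Phi(n)=(e_i(n))_i$, the direct sum being external, and let $\Psi$ be the sum map in the opposite direction. Then $\Psi\Phi=u$. If $\sum_{k\in F}n_k=0$ with $F$ finite and $n_k\in e_k(N)$, then the matrix $(e_ie_k)_{i,k\in F}$ annihilates the column $(n_k)$. This matrix is the identity modulo $J$, so it is invertible. Hence $\Psi$ is injective, and both $\Psi$ and $\Phi$ are isomorphisms. Under $\Phi$, the coordinate projections correspond to the endomorphisms $f_i=u^{-1}e_i\in Tx_i$. These are therefore orthogonal idempotents with sum $1$.
\end{proof}

Problem 34 of \cite{SS} asks whether the direct sum of two relatively projective dual automorphism-invariant modules is again dual automorphism-invariant. Example \ref{sumexample} will show that it need not be. For supplemented modules, it is.

\begin{theorem}\label{sum}
Let $M_1$ and $M_2$ be supplemented modules. Then $M=M_1\oplus M_2$ is dual automorphism-invariant if and only if $M_1$ and $M_2$ are dual automorphism-invariant and each is projective relative to the other.
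\end{theorem}

\begin{proof}
If $M$ is dual automorphism-invariant, then so are its summands. By Theorem \ref{main}, $M$ is pseudo-projective, and complementary summands of a pseudo-projective module are relatively projective \cite[Lemma 8]{SS}.

Conversely, let $K\subset_s M$ and let $f:M\to M/K$ be an epimorphism with small kernel. Let $K_1$ be the projection of $K$ in $M_1$, and let $f_1:M_1\to M_1/K_1$ be the composite of $f|_{M_1}$ with the natural map $M/K\to M_1/K_1$. Write the unit $[f]$ and its inverse as matrices $(x_{ij})$ and $(y_{ij})$, with $x_{ij},y_{ij}\in Q(M_j,M_i)$. Then $x_{11}=[f_1]$ and
\[x_{11}y_{11}+x_{12}y_{21}=1.\]

By relative projectivity, all elements of $Q(M_1,M_2)$ and $Q(M_2,M_1)$ are classes of homomorphisms between $M_1$ and $M_2$. So the ideal $Q(M_2,M_1)Q(M_1,M_2)$ of $Q(M_1,M_1)$ lies in $\fa(M_1)$. Thus $x_{11}$ is right invertible modulo $\fa(M_1)$, and Proposition \ref{boolean} gives $x_{11}\in1+\fa(M_1)$. Hence $f_1$ lifts to some $\varphi\in\End(M_1)$.

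The map $f|_{M_1}-\pi_K\varphi$ has image in $(K_1+M_2)/K=\pi_K(M_2)$. As $M_1$ is $M_2$-projective, this map equals $\pi_K\psi$ for some $\psi:M_1\to M_2$. So $f|_{M_1}$ factors through $\pi_K$. By symmetry, so does $f|_{M_2}$, and $f$ lifts.
\end{proof}

\section{Dual automorphism-invariant modules over semilocal rings}

\noindent Finitely generated modules over a semilocal ring need not be supplemented, but Proposition \ref{criterion} still applies to them. Recall that a nonzero module is {\it hollow} if all its proper submodules are small. As in \cite{GKS}, we use sums of units. By a theorem of Wolfson \cite{Wol} and Zelinsky \cite{Zel}, each element of the endomorphism ring of a vector space over a division ring is a sum of two units, unless that endomorphism ring is $\mathbb F_2$.

\begin{theorem}\label{weak}
Let $M$ be a weakly supplemented module over any ring. Suppose that, for some $K\subset_s M$, the module $M/K$ is semisimple or is a finite direct sum of hollow modules. If $M$ is dual automorphism-invariant, then it is pseudo-projective. If in addition $\End(M)$ has no factor ring isomorphic to $\mathbb F_2$, then $M$ is quasi-projective.
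\end{theorem}

\begin{proof}
By Lemma \ref{units}(i), $Q\cong Q(M/K,M/K)$. If $M/K$ is semisimple, this ring is $\End(M/K)$.

If $H$ is hollow, then each nonzero element of $Q(H,H)$ is represented by an epimorphism with proper, hence small, kernel. So $Q(H,H)$ is a division ring. In the second case, therefore, the identity of the regular ring $Q$ is a finite sum of orthogonal idempotents whose corners are division rings, and $Q$ is semisimple artinian.

In either case, $Q$ is a product of endomorphism rings of vector spaces over division rings. Write $Q=Q_1\times Q_2$, where $Q_2$ collects the factors isomorphic to $\mathbb F_2$. Each $x\in Q_1$ is a sum $u+v$ of two units, and then $(x,0)=(u,1)+(v,1)\in\bar S$. Hence $Q_1\times0\subseteq\fa$, so $Q/\fa$ is Boolean. Now apply Proposition \ref{criterion}.
\end{proof}

This identifies the exact class of rings over which the result of \cite{GKKS} on finitely generated modules holds.

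\begin{theorem}
A ring $R$ is semilocal if and only if every finitely generated dual automorphism-invariant $R$-module is pseudo-projective.
\end{theorem}

\begin{proof}
Let $R$ be semilocal and let $M$ be finitely generated. Then $K=J(M)$ is small and $M/K$ is semisimple. If $A\subseteq M$ and $B/K$ is a direct complement of $(A+K)/K$, then $A+B=M$ and $A\cap B\subseteq K$. So $M$ is weakly supplemented, and Theorem \ref{weak} applies.

For the converse, let $\mathfrak m$ be a maximal right ideal of $R$. The module $R/J(R)\oplus R/\mathfrak m$ has zero radical. So it is dual automorphism-invariant, and hence pseudo-projective. By \cite[Lemma 8]{SS}, $R/\mathfrak m$ is $R/J(R)$-projective, so $\mathfrak m/J(R)$ is a summand of $R/J(R)$. It follows that no maximal submodule of $R/J(R)$ contains the socle. Hence $R/J(R)$ is semisimple.
\end{proof}

\section{Examples of dual automorphism-invariant modules}

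\noindent The examples in this section mark the limits of our results, and all come from one construction. Let $k$ be a field, $\Lambda$ a $k$-algebra and $\Sigma$ a subalgebra. Put
\[R=\begin{bmatrix}\Lambda&\Lambda\\0&k\end{bmatrix},\qquad P=\begin{bmatrix}\Lambda&\Lambda\end{bmatrix},\qquad Z=\begin{bmatrix}0&\Sigma\end{bmatrix},\qquad M=P/Z.\]
Then $P$ is a cyclic projective $R$-module, and $Z\subseteq PJ(R)$ is small in $P$. We have $\End(P)=\Lambda$, acting by left multiplication, and $\lambda Z\subseteq Z$ exactly when $\lambda\in\Sigma$. So every endomorphism of $M$ is induced by an element of $\Sigma$. Projection onto the first entry makes $\Lambda$ a factor module of $M$.

By \cite[Theorem 27]{SS}, the factor of a projective module by a small submodule is dual automorphism-invariant if and only if all automorphisms of the projective module preserve that submodule. Hence {\it $M$ is dual automorphism-invariant if and only if $\Sigma$ contains all the units of $\Lambda$.}

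\begin{example}
This is the dual of a known example \cite[Example 3.1]{GQS}. Take $k=\Sigma=\mathbb F_2$ and $\Lambda=\mathbb F_2\times\mathbb F_2$. Then $M$ is finite, hence supplemented, and it is dual automorphism-invariant. It is not quasi-projective, because multiplication by $(1,0)$ on the factor module $\Lambda$ is not induced by an element of $\Sigma$. So the condition on $\End(M)$ in Theorem \ref{main}(iii) cannot be dropped.
\end{example}

\begin{example}\label{cover}
Take $\Lambda=k[t]$ and $\Sigma=k$. Then $M$ is a cyclic dual automorphism-invariant module with a projective cover. Multiplication by $1+t$ is an automorphism of the factor module $k[t]/(t^2)$, and it is not induced by a scalar. So $M$ is not pseudo-projective.
\end{example}

\begin{example}\label{sumexample}
Let $A=k[t]$, and take
\[\Lambda=\begin{bmatrix}A&t^2A\\A&A\end{bmatrix},\qquad\Sigma=\begin{bmatrix}k+t^2A&t^2A\\A&k+t^2A\end{bmatrix}.\]
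The diagonal matrix units $e_1,e_2$ lie in $\Sigma$. So $M=M_1\oplus M_2$, where $M_i=e_iP/e_iZ$. Since $\End(e_iP)\cong A$, the automorphisms of $e_iP$ are scalars. Hence each $M_i$ is dual automorphism-invariant.

Let $i\neq j$. A homomorphism from $M_i$ to a factor module of $M_j$ is induced by a map $e_iP\to e_jP$, that is, by an element of $e_j\Lambda e_i\subseteq\Sigma$. Such an element carries $e_iZ$ into $e_jZ$, and so induces a map $M_i\to M_j$. Thus $M_i$ is $M_j$-projective.

However, the matrices
\[\begin{bmatrix}1+t&t^2\\-1&1-t\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}1-t&-t^2\\1&1+t\end{bmatrix}\]
are mutually inverse elements of $\Lambda$ lying outside $\Sigma$. Therefore $M_1\oplus M_2$ is not dual automorphism-invariant. This answers \cite[Problem 34]{SS} in the negative, even for cyclic modules with projective covers.
\end{example}

\section{Problems}

\noindent The results of Section 1 need only weak supplements, whereas Section 2 uses supplements in an essential way. Beyond the cases covered by Theorems \ref{main} and \ref{weak}, we have not been able to decide the following.

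\begin{problem}
Is every weakly supplemented dual automorphism-invariant module pseudo-projective? By Proposition \ref{criterion}, it would suffice to show that $Q/\fa$ is always Boolean for such a module.
\end{problem}

\end{document}
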